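\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{rmk}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Escaping orbits in Ulam's problem for all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the piecewise linear Fermi-Ulam accelerator has escaping orbits for every choice of its parameters, and that linear acceleration occurs exactly when the ratio of the extreme distances between the walls is rational. We also describe the escaping set on the invariant levels of the system. For a rational ratio it consists of countably many one-parameter families of linearly accelerating orbits. For an irrational ratio every level carries at most one escaping orbit, and a residual set of levels carries exactly one. For a residual set of ratios, almost every level does. These results remove the resonance hypothesis from the recurrence theorem of Dong and Zhou and describe the null set which that theorem leaves aside.
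\end{abstract}

\maketitle

\section{Introduction}

Fermi \cite{Fermi} suggested that cosmic rays owe their energy to repeated reflections off moving magnetic fields. To test this idea, Ulam \cite{Ulam} let a particle bounce elastically between a fixed wall and a periodically moving one. The distance between the walls decreases from $B$ to $A$ in time $T$ at a constant speed $k$, and then returns to $B$ at the same speed. His experiments raised the question whether there are \emph{escaping orbits}, along which the speed tends to infinity.

For smooth wall motions the answer is negative, by KAM theory \cite{LL,Pu}. Escape becomes possible when the wall velocity has a jump \cite{dSD}. In several settings, however, the escaping orbits are known to have measure zero \cite{dSD,Dol,KO}.

Two works on Ulam's own model are closest to ours. Zharnitsky \cite{Zha} constructed linearly accelerating orbits for $(A,B,T)=(1/\sqrt2,\sqrt2,1)$. Dong and Zhou \cite[Theorem 1]{DZ} proved that if $B/A$ is an integer, which they call resonance, then the escaping set is null and almost every orbit is recurrent. They found a family of invariant curves and gave a finite test for escape on the rational ones. Their work does not decide whether the irrational curves carry escaping orbits, and it poses the non-resonant case as an open problem.

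We answer Ulam's question for all parameters (Theorem \ref{thm:all}): \emph{escaping orbits always exist, they always form a null set, and linear acceleration occurs if and only if $B/A$ is rational.} The speed of an escaping orbit is eventually constant modulo $2k$, so these orbits can be sorted into levels. We prove the following about them.
\begin{itemize}
\item If $B/A$ is rational, only rational levels carry escaping orbits, and on such a level they form at most one band of linearly accelerating orbits. Under resonance a parity condition says exactly which levels carry a band (Theorem \ref{thm:rat}).
\item If $B/A$ is irrational, every level carries at most one escaping orbit, and a residual set of levels carries exactly one (Theorem \ref{thm:irr}). The change of speed in $n$ periods is $o(n)$, uniformly over all orbits (Theorem \ref{thm:sub}). No Diophantine condition is needed.
\item For a residual set of ratios $B/A$, Lebesgue almost every level carries exactly one escaping orbit (Theorem \ref{thm:ae}). We do not know whether this holds for every irrational ratio.
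\end{itemize}

The proofs start from a normal form which is exact at all energies. On each level the period map is the product of two involutions of the line, each of which flips the tiles of a periodic tiling. Finite configurations of this kind are known as seaweed meanders \cite{DK,KL}. Our main tool is a parity count which forces orbits that travel far to travel side by side. We combine it with several ideas from the study of infinite billiards and flat surfaces. Nested beams of orbits were used in \cite{DDL} to find escape orbits in step billiards. Affine symmetries of periodic surfaces are central to \cite{HHW,HW}, and a parity rule like ours holds on the infinite staircase \cite{HHW}. The passage from special parameters to generic ones follows a familiar Baire scheme, see for example \cite{MT}.

In \S\ref{sec:model} we derive the normal form and the parity lemmas. Rational ratios are treated in \S\ref{sec:rat} and irrational ones in \S\ref{sec:irr}, which ends with the statement for all parameters. Open questions are collected in \S\ref{sec:conc}.

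\section{The Piecewise Linear Fermi-Ulam Model}\label{sec:model}

Let $0<A<B$, $T>0$ and $k=(B-A)/T$. Let $l$ be the $2T$-periodic function with $l(t)=A+k|t-T|$ on $[0,2T]$. The particle moves freely in $0<x<l(t)$. Its velocity changes by $v\mapsto -v$ at $x=0$ and by $v\mapsto 2\dot l-v$ at $x=l(t)$. An orbit which meets the moving wall at a time in $T\Z$ is not continued.

An orbit is \emph{escaping} if it is defined for all large $t$ and $|v(t)|\to\infty$. It is \emph{linearly accelerating} if $|v(2nT)|/n$ has a positive limit. We identify two escaping orbits which eventually coincide after a time shift in $2T\Z$. Throughout we write
\[
a=2A,\qquad b=2B,\qquad\text{so that}\quad b-a=2kT .
\]
At high speed each collision changes $|v|$ by $0$ or $\pm2k$. Hence every escaping orbit belongs to one of the following sets.

\begin{definition}[Levels]
For $w\in\R$, let $\cE_w$ be the set of escaping orbits whose speed eventually lies in $k+w/T+2k\Z$. We call $w$ the \emph{level}.
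\end{definition}

In this section we reduce the dynamics on a level to a map of the line (\S\ref{ssec:nf}). We then compare two escaping orbits (\S\ref{ssec:par}) and two finite orbit segments (\S\ref{ssec:cross}).

\subsection{The Exact Normal Form}\label{ssec:nf}

Fix $w$. The points of $a\Z$ are the \emph{$a$-vertices}, and the points $\eta_j=w+jb$, $j\in\Z$, are the \emph{$b$-vertices}. The open intervals between consecutive vertices of one kind are the \emph{$a$-tiles} and the \emph{$b$-tiles}. A point of $(ia,(i+1)a)\cap(\eta_j,\eta_{j+1})$ has \emph{label} $(i,j)$, and the points with a given label form a \emph{cell}. On this cell we define the two \emph{flips}
\[
R_az=(2i+1)a-z,\qquad R_bz=2w+(2j+1)b-z .
\]
Each flip reverses every tile of its own kind.

\begin{definition}[Paths]
A \emph{path of level $w$} is a sequence $(z_s)$ of non-vertices, indexed by an interval of integers, with $z_{s+1}=R_az_s$ for even $s$ and $z_{s+1}=R_bz_s$ for odd $s$. Its \emph{word} is its sequence of labels.
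\end{definition}

We unfold the model by letting $x$ range over $[-l(t),l(t)]$, where $(x,v)$ and $(-x,-v)$ represent the same physical state. The unfolded particle passes freely through $0$. On reaching $\pm l$ it jumps to $\mp l$, and its velocity becomes $v\mp2\dot l$.

\begin{prop}[Exact normal form]\label{prop:nf}
To the unfolded state with $|x|<B$ and $v=k+w/T+2kj$ at time $0$, assign the point $z_0=\eta_j+B+x$. Its orbit is defined for all $t\ge0$ if and only if $z_0$ starts an infinite path, and then the state at time $2nT$ is assigned $z_{2n}$. This identifies $\cE_w$ with the set of paths of level $w$ tending to $+\infty$, up to even shifts of the index and initial segments.
\end{prop}

\begin{proof}
While $l$ is linear, the unfolded motion is free motion modulo $(2l,2\dot l)\Z$. Thus for $0\le t\le T$ the state is $(x+vt-2\nu l(t),\,v+2\nu k)$, where $\nu$ is the integer nearest to $(x+vt)/2l(t)$.

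We have $x+vT=z_0-A-ja$. So the particle is off the wall at time $T$ exactly when $z_0$ lies in some tile $(ia,(i+1)a)$. In that case $\nu=i-j$, and the state is
\[
x'=z_0-A-ia,\qquad v'=k+w/T+2ki .
\]
With $z_1=R_az_0$ we get $x'+v'T=B+\eta_i-z_1$. So the particle is off the wall at time $2T$ exactly when $z_1$ lies in some tile $(\eta_{j'},\eta_{j'+1})$. Subtracting $(i-j')(b,2k)$ gives the state
\[
x''=B+\eta_{j'}-z_1,\qquad v''=k+w/T+2kj' .
\]
It is assigned the point $\eta_{j'}+B+x''=R_bz_1=z_2$.

The integer $\nu$ is monotone in $t$, and likewise in the second half period. So $v(t)$ lies between its values at consecutive multiples of $T$, and $v(t)\to+\infty$ if and only if $z_s\to+\infty$. Finally, the unfolded velocity jumps only by $\pm2k$, so exactly one of the two lifts of an escaping orbit has $v\to+\infty$.
\end{proof}

We record three elementary properties of paths. First, the flips are involutions. Hence $s\mapsto z_{c-s}$ is a path for odd $c$, and two paths of one level satisfy, wherever both sides are defined,
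\begin{equation}\label{eq:rev}
z_s=z'_{s'}\implies z_{s+r}=\begin{cases}z'_{s'+r}&\text{if } s\equiv s' \pmod 2,\\ z'_{s'-r}&\text{otherwise.}\end{cases}
\end{equation}
Second, every step is shorter than $b$, and if $z_r$ has label $(i_r,j_r)$, then
\begin{equation}\label{eq:lin}
(-1)^sz_s=z_0+2\lfloor s/2\rfloor w-a\sum_{\substack{0\le r<s\\ r\text{ even}}}(2i_r+1)+b\sum_{\substack{0\le r<s\\ r\text{ odd}}}(2j_r+1).
\end{equation}
Third, let $\xi_j$ be the largest $a$-vertex not exceeding $\eta_j$, so that $\xi_j\le\eta_j<\xi_{j+1}$. The \emph{gate} $G_j=(\xi_j,\eta_j)$ is a cell or is empty. A step across $\eta_j$ is an $R_a$-step whose left end lies in $G_j$. A step across $\xi_j$ is an $R_b$-step whose right end lies in $G_j$.

\subsection{Parallel Escape}\label{ssec:par}

Let $Y\subset\R$ be locally finite and bounded below. We list it in increasing order and group it into \emph{couples}: the first point with the second, the third with the fourth, and so on. Suppose that each end of a tile has an even number of points of $Y$ on its left. Then the part of $Y$ in that tile is a union of couples, and an order-reversing permutation of this part maps couples to couples.

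\begin{prop}[Parallel escape]\label{prop:par}
Let $z,z'$ be paths of the same level tending to $+\infty$. There are an even integer $c$ and a real number $\delta$ such that, for all large $s$, the points $z_s$ and $z'_{s+c}$ lie in the same cell and $z'_{s+c}-z_s=(-1)^s\delta$.
\end{prop}

\begin{proof}
Index both paths by $s\ge0$. If $z_s=z'_{s'}$ with $s\equiv s'\pmod2$, we are done by \eqref{eq:rev}, so assume that this does not happen. Neither path is periodic. Hence every coincidence among the points of $z$ and $z'$ involves indices $s,s'$ of opposite parity. By \eqref{eq:rev}, one of the paths is then at $z_0$ or $z_0'$ at time $s+s'$, which bounds $s+s'$. After deleting initial segments of even length, we may therefore assume that all the points are distinct.

Let $Y$ be the set of these points. The flip $R_a$ pairs off $Y$, and $R_b$ pairs off $Y\setminus\{z_0,z'_0\}$. So every vertex to the right of $z_0$ and $z_0'$ has an even number of points of $Y$ on its left. Far to the right, therefore, each couple lies in one cell and both flips map couples to couples.

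It follows that for large $s$ the partners $\tilde z_s$ of the points $z_s$ form a path in $Y$ which avoids $z_0$ and $z_0'$. This path cannot run backwards along $z$ or $z'$. So $\tilde z_s=z_{s+c}$ or $\tilde z_s=z'_{s+c}$ with $c$ even. In the first case $c\ne0$, and taking partners twice gives $z_{s+2c}=z_s$, which is impossible. The second case is the assertion.
\end{proof}

\begin{cor}[Uniqueness]\label{cor:uniq}
If $b/a$ is irrational, every $\cE_w$ contains at most one orbit.
\end{cor}

\begin{proof}
A path tending to $+\infty$ visits $G_j$ for all large $j$. Hence the number $\delta$ of Proposition \ref{prop:par} satisfies $|\delta|\le\liminf_{j\to\infty}|G_j|=0$.
\end{proof}

\subsection{Crossings}\label{ssec:cross}

We now apply the same count to finite paths, allowing their levels to differ slightly.

\begin{definition}[Crossings]
For integers $j<n$, a \emph{crossing of $[j,n]$} is a path $z_0,\dots,z_{2\tau}$ with $z_0\in G_j$, $z_{2\tau}\in G_n$, and $\eta_j<z_s<\xi_n$ for $0<s<2\tau$.
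\end{definition}

A path which visits $(-\infty,\eta_j)$ and later $(\xi_n,\infty)$ contains a crossing of $[j,n]$, up to an even shift. The only points of a crossing in $G_j\cup G_n$ are its two ends, and both have even index.

\begin{lemma}[Parity]\label{lem:parity}
Let $z$ be a crossing of $[j,n]$.
\begin{enumerate}
\item If $z'$ is a crossing of $[j,n]$ of the same level and $z_s=z'_{s'}$, then $s=s'$ and $z=z'$.
\item The number of points of $z$ to the left of a vertex in $[\xi_j,\eta_n]$ is even for an $a$-vertex and odd for a $b$-vertex.
\item The number of points of $z$ to the left of $z_s$ has the parity of $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $s,s'$ had opposite parity, following $z$ backwards and $z'$ forwards would produce a point of $G_j\cup G_n$ with odd index. So the parities agree, and we follow both paths back to $G_j$.

(2) The points of $z$ are distinct by (1). The flip $R_a$ pairs off all but the rightmost one, $z_{2\tau}\in G_n$. The flip $R_b$ pairs off all but the leftmost one, $z_0\in G_j$.

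(3) This holds for $s=0$. Each step reverses the order of the evenly many points of $z$ in a tile, so it changes the parity of the count.
\end{proof}

The next lemma says that crossings of nearby levels either share their word or run against each other for a long time.

\begin{lemma}[Comparison of levels]\label{lem:comp}
Let $z$ be a crossing of $[j,n]$ of level $w$ whose points are at distance at least $\mu$ from each other and at least $\mu/2$ from the vertices. Let $z'$ be a crossing of $[j,n]$ of level $w'=w-\phi$, where $0\le4\phi<\mu$. If their words differ, there are indices $s,s'$ such that $z_{s+r}$ and $z'_{s'-r}$ are defined and lie in the same $a$-tile for every integer $r\ge0$ with $(4r+6)\phi<\mu$.
\end{lemma}

\begin{proof}
The points of $z$ have the same labels at both levels. The gates $G_j,G_n$ have length at least $\mu$, so their labels are also the same at both levels. Call $z_s$ and $z'_{s'}$ \emph{close} if $|z_s-z'_{s'}|\le2\phi$.

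Suppose first that close points always have indices of equal parity. Merge the points of $z$ and $z'$ into one increasing list, putting the point of $z$ first in case of a tie, and form couples. By Lemma \ref{lem:parity}(3), points of $z'$ which are neighbours on the line have indices of opposite parity. So each $z_s$ is close to at most one point of $z'$. Thus close points $z_s,z'_{s'}$ are adjacent in the list, and the number of points preceding both has the parity of $s+s'$, which is even. Hence close points form a couple.

By Lemma \ref{lem:parity}(2), each vertex of level $w'$ from $\xi_j$ to $w'+nb$ has an even number of listed points on its left. So the two points of a couple have the same label, and $R_a$ permutes the couples in $(\xi_j,\xi_n)$. In a $b$-tile between $w'+jb$ and $w'+nb$, let each point be flipped by the map $R_b$ of its own level. The two maps differ by $2\phi$. The resulting permutation therefore reverses the order of any two points which are not close, in particular of any two points in different couples. So it also maps couples to couples. Since $\{z_0,z'_0\}$ is the first couple, every $\{z_s,z'_s\}$ is a couple, and the words agree.

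If the words differ, there are therefore close points $z_s,z'_{s'}$ with $s,s'$ of opposite parity. Suppose that $z_{s+r}$ and $z'_{s'-r}$ are defined and within $(2r+2)\phi$ of each other, and that $(4r+6)\phi<\mu$. The distance from $z_{s+r}$ to the vertices of level $w'$ is at least $\mu/2-\phi>(2r+2)\phi$, so the two points have the same label. One of them has odd index, so neither is an end of its crossing. The steps to $z_{s+r+1}$ and $z'_{s'-r-1}$ use flips of the same kind, and they increase the distance by at most $2\phi$. The lemma follows by induction on $r$.
\end{proof}

For $\phi=0$ the conclusion would hold for all $r$, which is absurd. Hence \emph{all crossings of $[j,n]$ of a given level have the same word.} By \eqref{eq:lin}, their starting points form an open interval $E_{j,n}\subset G_j$. Let $m_{j,n}$ be its length and $2\tau_{j,n}$ the number of steps, with $\tau_{j,n}=\infty$ if there is no crossing.

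For $j<h<n$, a crossing of $[j,n]$ begins with a crossing of $[j,h]$, which stops at the first visit to $G_h$. It ends with a crossing of $[h,n]$, which starts at the last visit to $G_h$. Consequently
\begin{equation}\label{eq:super}
E_{j,n}\subset E_{j,h},\qquad m_{j,n}\le\min(m_{j,h},m_{h,n}),\qquad \tau_{j,n}\ge\tau_{j,h}+\tau_{h,n},
\end{equation}
and $\tau_{j,n}\ge n-j$. As functions of the level, $m_{j,n}$ and $\tau_{j,n}$ are $a$-periodic, and
\begin{equation}\label{eq:stat}
m_{j,n}(w)=m_{0,n-j}(w+jb),\qquad \tau_{j,n}(w)=\tau_{0,n-j}(w+jb).
\end{equation}

\begin{lemma}[Sides of the beam]\label{lem:sides}
Let $z$ be a crossing of $[j,n]$, and write $E_{j,n}=(z_0-\delta_-,z_0+\delta_+)$. The intervals $z_s+(-1)^s(-\delta_-,\delta_+)$ are pairwise disjoint and contain no vertex. Moreover, $z_s-(-1)^s\delta_-$ is an $a$-vertex for some $s$, and $z_s+(-1)^s\delta_+$ is a $b$-vertex for some $s$.
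\end{lemma}

\begin{proof}
The intervals consist of points of crossings, so the first claim follows from Lemma \ref{lem:parity}(1). Since $E_{j,n}$ is the whole set of points with the given word, some $z_s-(-1)^s\delta_-$ is a vertex. No point of $z$ lies between this vertex and $z_s$. By Lemma \ref{lem:parity}(3) it has an even number of points of $z$ on its left, so it is an $a$-vertex. On the other side the same count is odd.
\end{proof}

\section{Rational Ratios}\label{sec:rat}

In this section $b/a$ is rational. Define $d,\Lambda>0$ by $a\Z+b\Z=d\Z$ and $a\Z\cap b\Z=\Lambda\Z$. Both flips commute with translation by $\Lambda$, so an escaping path can be compared with its own translate.

\begin{thm}[Escape for rational ratios]\label{thm:rat}
Let $B/A\in\Q$.
\begin{enumerate}
\item If $\cE_w\neq\emptyset$, then $w/d\in\Q$. In that case $\cE_w$ consists exactly of the orbits through an open interval $I$, on which $(R_bR_a)^nz=z+\Lambda$ for some $n\ge1$. All these orbits are linearly accelerating.
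\item If $w/d$ is a rational number with even reduced denominator, then $\cE_w\ne\emptyset$.
\item If $B/A$ is an integer, the condition in \textup{(2)} is also necessary.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $z_s\to+\infty$, and apply Proposition \ref{prop:par} to $z+\Lambda$ and $z$. For large $s$, the point $z_{s+c}-\Lambda=z_s+(-1)^s\delta$ lies in the cell of $z_s$. Since $z_s\to+\infty$, we have $c>0$. Iterating, $z_s+r(-1)^s\delta$ lies in that cell for all $r\ge0$, so $\delta=0$. By \eqref{eq:rev}, $z_{s+c}=z_s+\Lambda$ for all $s\ge0$, and \eqref{eq:lin} gives $cw\in d\Z$.

Let $I$ be the open interval of points which follow the word of $z_0,\dots,z_c$. On $I$ the map $(R_bR_a)^{c/2}$ is translation by $\Lambda$, so all orbits through $I$ accelerate linearly. By Proposition \ref{prop:par}, every path tending to $+\infty$ eventually follows the word of $z$. It therefore meets some $I+r\Lambda$ at an even time, and belongs to the orbit of a point of $I$.

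(2) Let $w/d=p/q$ in lowest terms, and put $u=d/q$ and $H=u(\Z+\frac12)$. All vertices lie in $u\Z$, so both flips permute $H$. If $q$ is even, they have no fixed point in $H$. Moreover $|G_j|\equiv w\pmod d$ is an odd multiple of $u$, so each gate contains an odd number of points of $H$.

For $n\ge1$, form a graph on $H\cap(\xi_0,\eta_n)$ by joining the points paired by $R_a$ in $(\xi_0,\xi_n)$ and those paired by $R_b$ in $(\eta_0,\eta_n)$. The points in $G_0\cup G_n$ have degree one and the others have degree two. By parity, some component joins $G_0$ to $G_n$. One point of $H\cap G_0$ serves for infinitely many $n$. Its path never repeats a point and stays in $H\cap(\xi_0,\infty)$, so it tends to $+\infty$.

(3) Now $d=a$. Suppose that $q$ is odd and $\cE_w\ne\emptyset$. The flips permute the components of $\R\setminus u\Z$, so by (1) some path in $H$ tends to $+\infty$. By \eqref{eq:lin}, $z_{2s}\equiv z_0+2spu\pmod{qu}$. Since $2p$ is prime to $q$ and $a/2\in H$, the point $z_{2s}$ is the centre of an $a$-tile for infinitely many $s$. For these $s$ we have $z_{2s+1}=z_{2s}$, and hence $z_{4s+1}=z_0$ by \eqref{eq:rev}. This is a contradiction.
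\end{proof}

\begin{example}[The resonant case]
Let $(B-A)/A=q\in\mathbb N$, as in \cite{DZ}. The parameter of the invariant curve $\mathcal C_D$ of that paper is $D=(|v|-k)/2k \bmod 1$, which corresponds to $w/a=qD$. So $\mathcal C_D$ carries an escaping orbit if and only if $qD$ is rational with even reduced denominator. In particular, the irrational curves carry none. For Ulam's parameters $q=1$, and Zharnitsky's orbits lie on $D=1/2$.
\end{example}

\section{Irrational Ratios}\label{sec:irr}

In \S\ref{ssec:exist} we construct escaping orbits for every irrational ratio, and in \S\ref{ssec:sub} we rule out linear acceleration. In \S\ref{ssec:ae} we pass from generic levels to almost all levels. The results are combined in \S\ref{ssec:all}.

\subsection{Existence of Escaping Orbits}\label{ssec:exist}

Call a level \emph{free} if $w\notin\Q a+\Q b$. On a free level each gate contains exactly one point at which longer and longer crossings accumulate. We show that a very narrow gate forces the points belonging to many preceding gates onto one path. Rational $b/a$ are allowed in the lemmas, since they are needed in \S\ref{ssec:ae}.

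\subsubsection{Unbounded Paths}

We use Keane's theorem \cite{Keane} in the following form, see \cite{Yoc}. Let $F$ be an exchange of finitely many, and at least two, subintervals of an interval. Let $U$ be the set of interior endpoints of these subintervals, and $U'$ the set of interior endpoints of their images. If $F^r(u')\notin U$ for all $u'\in U'$ and $r\ge0$, then every forward orbit of $F$ is dense.

\begin{lemma}[No barriers]\label{lem:keane}
\leavevmode
\begin{enumerate}
\item If $w$ is free, then $E_{j,n}\ne\emptyset$ for all $j<n$.
\item Let $b/a$ be irrational and $w=0$. The sequence $y_0=-b$, $y_1=R_ay_0$, $y_2=R_by_1,\dots$ contains no vertex after $y_0$. It is negative and unbounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be a long open interval with ends in $a\Z$. In case (1) take $J\supset[\xi_j,\eta_n]$, and in case (2) let $0$ be its right end. There is a $\Q$-linear functional $\chi$ on $\Q a+\Q b+\Q w$ which vanishes at $a$ and is positive at every $b$-vertex in $J$. In case (1) take $\chi(b)=0$ and $\chi(w)=1$, and in case (2) take $\chi(b)=-1$.

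Let $\hat R_b$ flip each of the intervals into which the $b$-vertices cut $J$. Then $F=\hat R_bR_a$ is an interval exchange of $J$. With $\xi$ and $\eta$ ranging over the $a$-vertices and the $b$-vertices in $J$,
\[
U=\{\xi\}\cup\{R_a\eta\},\qquad U'=\{\eta\}\cup\{\hat R_b\xi\}.
\]
We have $\chi(R_az)=-\chi(z)$ and $\chi(\hat R_bz)>-\chi(z)$. So $\chi\le0$ on $U$, $\chi>0$ on $U'$, and $F$ increases $\chi$. By Keane's theorem the forward orbit of a $b$-vertex is dense in $J$. Since this orbit avoids $U$, the alternating sequence of flips never meets a vertex again.

In case (1) this sequence passes from the left of $\eta_j$ to the right of $\xi_n$, so it contains a crossing. In case (2) the sequence starting at $-b$ agrees with $(y_s)$ until it comes within $b$ of the left end of $J$, and $J$ is arbitrarily long.
\end{proof}

If $w$ is free, then $m_{j,n}\to0$ as $n\to\infty$. Otherwise all the $E_{j,n}$ would contain a common interval. Its successive images would be disjoint by Lemma \ref{lem:sides} and bounded below, so they would tend to $+\infty$. Then $\cE_w$ would be uncountable, contrary to Corollary \ref{cor:uniq} or Theorem \ref{thm:rat}(1).

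\subsubsection{Links}

\begin{definition}[Links]
For a free level, let $e_j$ be the single point of $\bigcap_{n>j}\overline{E_{j,n}}$. An integer $n$ is a \emph{link} if there is a path $z_0,\dots,z_{2r}$ with $z_0=e_{n-1}$ and $z_{2r}=e_n$.
\end{definition}

\begin{lemma}[Links give escape]\label{lem:links}
Let $w$ be free and suppose that every integer is a link. Then there is a path $(z_s)_{s\in\Z}$ which visits every $e_n$ at an even time and tends to $+\infty$ as $s\to+\infty$.
\end{lemma}

\begin{proof}
Concatenate the paths from $e_{n-1}$ to $e_n$. A finite piece starting at $e_n$ avoids the vertices. For large $N$ it therefore has the same word as the beginning of a crossing of $[n,N]$. Hence the path stays to the right of $\eta_n$ after its visit to $e_n$.
\end{proof}

\begin{lemma}[Criterion for links]\label{lem:crit}
Let $w$ be free and $j<n$. Suppose that there are $S,\delta>0$ and, for every large $N$, a path from $(-\infty,\eta_j)$ to $(\xi_N,\infty)$ with the following property: its last visit to $(-\infty,\eta_n)$ occurs within its first $S$ steps, and up to and including that visit it stays at distance at least $\delta$ from the vertices. Then $j+1,\dots,n$ are links.
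\end{lemma}

\begin{proof}
For $j\le h\le n$, the last visit to $(-\infty,\eta_h)$ occurs at an even time $s_h$ and at a point of $E_{h,N}$, and $s_j<\dots<s_n$. Along a subsequence of $N$ the differences $s_h-s_j$ are constant and the pieces between $s_j$ and $s_n$ converge. The limit avoids the vertices, so it is a path through $e_j,\dots,e_n$.
\end{proof}

\begin{prop}[Narrow gates]\label{prop:narrow}
Fix $a$, let $b_0/a>1$ be irrational, and let $L\ge1$. There is $\epsilon=\epsilon(L)>0$, smaller than $a$ and than $b_0-a$, with the following property. If $|b-b_0|<\epsilon$, the level $w$ is free and $|G_n|<\epsilon$, then $n-L,\dots,n-1$ are links.
\end{prop}

\begin{proof}
After a translation we may assume that $n=0$ and $G_0=(0,w)$. Let $(y_s)$ be the sequence of Lemma \ref{lem:keane}(2) for $b_0$, and choose $r$ with $y_r<-(L+2)b_0$.

Take any crossing $z$ of any $[0,N]$ and extend it backwards. Then $z_{-1}=R_bz_0=2w-b-z_0$ is within $3\epsilon$ of $y_0$. The point $y_0$ is not an $a$-vertex, and $y_1,\dots,y_r$ are not vertices at all. Hence $z_{-1-s}\to y_s$ for $0\le s\le r$ as $\epsilon\to0$, uniformly in the crossing. For small $\epsilon$ the extension is therefore a path, it satisfies $z_{-1-r}<\eta_{-L-1}$, and $z_{-1-r},\dots,z_{-2}$ stay a fixed distance from the vertices. All points from $z_{-1}$ on lie to the right of $\eta_{-1}$. Lemma \ref{lem:crit} shows that $-L,\dots,-1$ are links.
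\end{proof}

\begin{thm}[Escape for irrational ratios]\label{thm:irr}
Let $B/A\notin\Q$. Every $\cE_w$ contains at most one orbit. For a residual set of $w\in\R$ it contains exactly one, and the unfolded velocity of this orbit takes every value in $k+w/T+2k\Z$ at times in $2T\Z$.
\end{thm}

\begin{proof}
The first claim is Corollary \ref{cor:uniq}. Apply Proposition \ref{prop:narrow} with $b_0=b$. For $M\ge1$ the set
\[
\bigcup_{n>M}\Bigl(-nb+a\Z+\bigl(0,\epsilon(n+M)\bigr)\Bigr)
\]
is open, and it is dense because $b/a$ is irrational. For a free level in this set, all integers in $[-M,M]$ are links. Only countably many levels are not free. So for a residual set of levels every integer is a link, and Lemma \ref{lem:links} applies. The point $e_n\in G_n$ corresponds to the velocity $k+w/T+2k(n-1)$.
\end{proof}

\subsection{Absence of Linear Acceleration}\label{ssec:sub}

Here $b/a$ is irrational, and $\PP,\EE$ refer to normalized Lebesgue measure on $w\in(0,a)$. If crossings took linear time, most of them would advance at an almost constant rate. Lemma \ref{lem:comp} shows that they cannot do so on most nearby levels at once.

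\begin{prop}[Slow crossings]\label{prop:slow}
We have $\sup_n\frac1n\EE\,\tau_{0,n}=\infty$.
\end{prop}

\begin{proof}
Suppose that $\bar\tau=\sup_n\frac1n\EE\,\tau_{0,n}$ is finite. By \eqref{eq:super} and \eqref{eq:stat}, $\tau$ is a superadditive process over the ergodic rotation $w\mapsto w+b \bmod a$. Kingman's theorem \cite{King} then gives $\tau_{0,n}/n\to\bar\tau$ almost everywhere.

\emph{Step 1: the widths are comparable at infinitely many scales.} If $\tau_{0,n}\le M$, then $n\le M$, and Lemma \ref{lem:sides} and \eqref{eq:lin} give
\[
m_{0,n}=\ell w+aI+bJ,
\]
where $\ell=O(M)$ is an odd integer and $I,J=O(M^2)$ are integers. There are $O(M^5)$ such expressions, and each lies in $(0,M^{-6})$ with probability $O(M^{-6})$. Also $\PP(\tau_{0,n}>M)\le\bar\tau n/M$. Thus $\PP(m_{0,n}<M^{-6})=O(n/M)$ for all $M\ge1$, and so
\[
0\le \EE\log(a/m_{0,n})=O(\log n)\qquad(n\ge2).
\]
Looking at powers of $3$, we find a constant $C>0$ and infinitely many $n$ with $\EE\log(m_{0,n}/m_{0,3n})\le C$. By \eqref{eq:stat}, $\log(m_{2n,3n}/m_{0,3n})$ has the same mean. Both logarithms are nonnegative. With $K=2e^{4C}$, Markov's inequality shows that for these $n$,
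\begin{equation}\label{eq:reg}
m_{0,n}+m_{2n,3n}\le Km_{0,3n}
\end{equation}
holds with probability at least $1/2$.

\emph{Step 2: most crossings are steady.} Put $\gamma=b/(2\bar\tau)$ and $\kappa=\gamma/(40K)$. Call $w$ \emph{steady} if crossings of $[0,3n]$ exist and all of them satisfy $|z_s-\gamma s|\le\kappa n$ for every $s$. Let $U_n\subset(0,a)$ be the set of levels which are not steady.

For $0<h<3n$, a crossing of $[0,3n]$ has $z_s<\xi_h$ when $s<2\tau_{0,h}$, and $z_s>\eta_h$ when $s>2\tau_{0,3n}-2\tau_{h,3n}$. For $h=\lfloor tn\rfloor$ with fixed $t\in(0,3)$, both thresholds equal $2\bar\tau h+o(n)$ in probability, by \eqref{eq:stat}. Letting $t$ range over a fine finite grid, we obtain $\PP(U_n)\to0$.

\emph{Step 3: steady levels have unsteady neighbours.} Let $n$ be large, and let $w$ be steady and satisfy \eqref{eq:reg}. Put $\mu=m_{0,3n}(w)$ and $\rho=K\mu/n$. We claim that
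\begin{equation}\label{eq:hole}
[w-2\rho,\,w-\rho]\subset U_n .
\end{equation}
This interval lies in $(0,a)$, since $2\rho<\mu\le|G_0|=w$. Suppose that $w-\phi$ is steady for some $\phi\in[\rho,2\rho]$, and let $z'$ be a crossing of $[0,3n]$ of that level. Let $z$ be the crossing of level $w$ which starts at the midpoint of $E_{0,3n}$. By Lemma \ref{lem:sides}, the hypotheses of Lemma \ref{lem:comp} hold.

Suppose that $z$ and $z'$ have the same word. By \eqref{eq:lin},
\[
\Delta_s:=(-1)^s(z'_s-z_s)=\Delta_0-2\lfloor s/2\rfloor\phi .
\]
Apply Lemma \ref{lem:sides} to the initial crossing of $[0,n]$ and to the final crossing of $[2n,3n]$ contained in $z$. Since the labels agree and the $b$-vertices move only by $\phi$, we get a time $s$ in the first with $\Delta_s<m_{0,n}(w)+\phi$, and a time $s'$ in the second with $\Delta_{s'}>-m_{2n,3n}(w)$. A crossing of $[n,2n]$ lies between them, so $\Delta_s-\Delta_{s'}\ge2n\phi$. By \eqref{eq:reg}, $(2n-1)\phi<K\mu=n\rho$, which is false.

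So the words differ. For $r=\lfloor n/(10K)\rfloor$ and large $n$ we have $(4r+6)\phi<\mu$. Lemma \ref{lem:comp} gives indices $s,s'$ with $|z_s-z'_{s'}|<a$ and $|z_{s+r}-z'_{s'-r}|<a$. As both levels are steady,
\[
2\gamma r<2a+4\kappa n=2a+\gamma n/(10K).
\]
This fails for large $n$, which proves \eqref{eq:hole}.

By \eqref{eq:hole}, the uncentred maximal function of the indicator of $U_n$ is at least $1/2$ at every steady $w$ satisfying \eqref{eq:reg}. The Hardy-Littlewood inequality gives $\frac12-\PP(U_n)\le C'\,\PP(U_n)$ for infinitely many $n$, with an absolute constant $C'$. This contradicts Step 2.
\end{proof}

\begin{thm}[Sublinear growth]\label{thm:sub}
Let $B/A\notin\Q$. Then
\[
\lim_{n\to\infty}\ \frac1n\,\sup\bigl||v(2nT)|-|v(0)|\bigr|=0,
\]
where the supremum is over all orbits defined for $t\ge0$.
\end{thm}

\begin{proof}
Given $C>0$, Proposition \ref{prop:slow} provides $h$ and $M$ such that $f=\min(\tau_{0,h},M)$ has mean greater than $Ch$. Only finitely many words occur with $\tau_{0,h}\le M$, and by \eqref{eq:lin} each occurs for an interval of $w\in(0,a)$. So $f$ is a step function, and its averages along the irrational rotation by $hb$ converge uniformly. By \eqref{eq:super} and \eqref{eq:stat},
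\[
\tau_{j,j+N}(w)\ge\sum_{0\le i<\lfloor N/h\rfloor}f(w+jb+ihb)\ge CN
\]
for all $w$ and $j$, once $N$ is large.

If a path has $|z_{2n}-z_0|\ge(N+2)b$, then it or its reverse contains a crossing of some $[j,j+N]$, so $n\ge CN$. Hence $|z_{2n}-z_0|=o(n)$ uniformly. By Proposition \ref{prop:nf}, the unfolded velocity changes by at most $2k(|z_{2n}-z_0|/b+1)$.
\end{proof}

\begin{rmk}
No better rate holds for all irrational ratios. Let $\psi(n)=o(n)$. A finite piece of a linearly accelerating path from Theorem \ref{thm:rat} survives a small change of $b$. By Baire's theorem, for a residual set of ratios the supremum in Theorem \ref{thm:sub} exceeds $\psi(n)$ infinitely often.
\end{rmk}

\subsection{Escape on Almost Every Level}\label{ssec:ae}

For a rational ratio, affine symmetries reproduce the intervals of levels found in Proposition \ref{prop:narrow} at arbitrarily small scales. We use this to show that links are very likely, and then pass to generic ratios.

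\begin{prop}[Most integers are links]\label{prop:most}
Let $b_0/a>1$ be irrational, let $M\ge1$ be an integer, and let $\epsilon=\epsilon(M+5)$ be given by Proposition \ref{prop:narrow}. If $b/a\in\Q$ and $|b-b_0|<\epsilon$, then $\PP(0\text{ is a link})\ge1-1/M$.
\end{prop}

\begin{proof}
Rescale all lengths, including $\epsilon$, so that $a,b$ are coprime integers. Then $\Lambda=ab$, the free levels are the irrational ones, and the set of links is invariant under $n\mapsto n+a$. As in \eqref{eq:stat}, all integers have the same probability of being a link. So it suffices to prove the following. \emph{If $\mathcal N\subset\Z$ is $a$-periodic with density at least $1/M$, then the set $W$ of irrational levels with no link in $\mathcal N$ is null.} We fix $w_0\in W$ and show that it is not a Lebesgue density point of $W$.

\emph{Step 1: a flat surface.} Remove $a\Z\times\{1\}$ and $b\Z\times\{0\}$ from the strip $\R\times[0,1]$, and fold each remaining boundary interval onto itself about its midpoint. This gives a flat surface $X$, with cone angle $\pi$ at the midpoints. Let $[z]_w$ be the chord from $(z-w,0)$ to $(z,1)$. A straight trajectory in direction $(w,1)$ runs up along $[z]_w$, down along $[R_az]_w$, up along $[R_bR_az]_w$, and so on. At a cone point it reverses. Thus these trajectories are the paths of level $w$.

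The quotient $X/\Lambda\Z$ is a sphere with two punctures, one from each side of the strip, and $X$ is its universal cover. All gluings have the form $u\mapsto-u+u_0$ with $u_0\in\Z^2$. So the sphere is a finite cover of $(\R^2/\Z^2)/\pm1$, branched only over the four half-integer points, and both punctures lie over $0$. The group $SL_2(\Z)$ permutes the finitely many such covers of a given degree with two labelled points over $0$. This is the standard argument for square-tiled surfaces, cf.\ \cite{GJ}. Hence there is a subgroup $\Gamma$ of finite index, each element $g$ of which is, up to sign, the derivative of an affine homeomorphism of $X/\Lambda\Z$ fixing both punctures.

Such a homeomorphism preserves orientation and acts trivially on the fundamental group. It therefore lifts to an affine homeomorphism $\Phi$ of $X$ commuting with translation by $\Lambda$. A segment in $[0,\Lambda]\times[0,1]$ is mapped to a trajectory of bounded length, along which the first coordinate varies by a bounded amount. So $\Phi$ changes the first coordinate by a bounded amount, depending on $\Phi$.

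\emph{Step 2: choice of $g$.} There are a constant $C$ and matrices $g=\left(\begin{smallmatrix}p&p'\\ q&q'\end{smallmatrix}\right)\in\Gamma$ with $|q|$ arbitrarily large and $|w_0-p/q|\le C/q^2$. Indeed, let $p_i/q_i$ be the convergents of $w_0$. Infinitely many of the matrices $\left(\begin{smallmatrix}p_i&p_{i-1}\\ q_i&q_{i-1}\end{smallmatrix}\right)$ lie in one coset $\Gamma g_0$. Multiplying them on the right by $g_0^{-1}$ gives $q=O(q_i)$ and $qw_0-p=O(1/q_i)$, which also forces $|q|\to\infty$.

The corresponding $\Phi$ carries level $w'$ to the level
\begin{equation}\label{eq:mob}
g(w')=\frac pq-\frac1{q^2\,t(w')},\qquad\text{where } t(w')=w'+\frac{q'}{q}.
\end{equation}

For $w$ near $w_0$ the vertices $\xi_n$ do not depend on $w$. Let $\sigma_n$ be the open segment from $(nb,0)$ to $(\xi_n,1)$. For such $w$, the chord $[z]_w$ meets $\sigma_n$ exactly when $z\in G_n$. The direction of $\sigma_n$ is $(w_n,1)$, where $w_n=\xi_n-nb$ takes finitely many integer values. Write $w_n=g(w_n')$. By \eqref{eq:mob}, $|t(w_n')|<1$ for all $n$ once $|q|$ is large.

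The segment $\Phi^{-1}\sigma_n$ has both ends at punctures, so it is a finite union of chords $[z]_{w'_n}$. Let $\lambda_n$ be the largest $z$ which occurs. If $t(w')\le-b-1$, then $w'_n-w'>b$, and comparing the ends of the chords gives
\begin{equation}\label{eq:chords}
\begin{aligned}
&[z]_{w'}\text{ crosses }\Phi^{-1}\sigma_n&&\text{if }\lambda_n-b\le z<\lambda_n,\\
&[z]_{w'}\text{ misses }\Phi^{-1}\sigma_n&&\text{if }z>\lambda_n+b .
\end{aligned}
\end{equation}
Since $\lambda_{n+a}=\lambda_n+ab$, the pigeonhole principle gives $n_1<n_2$ in $\mathcal N$ with $|\lambda_{n_1}-\lambda_{n_2}|\le Mb$. Let $\lambda$ be the larger of $\lambda_{n_1},\lambda_{n_2}$.

\emph{Step 3: producing a link.} Choose an $a$-vertex $\xi\in[\lambda+3b,\lambda+4b]$. Choose an integer $h$ such that $-3b-1\le t\le-b-1$ on the interval $O=\xi-hb+(0,\epsilon)$. By \eqref{eq:mob}, $g(O)$ is an interval of length at least $\epsilon(3b+1)^{-2}q^{-2}$ within distance $(C+1)q^{-2}$ of $w_0$. It remains to show that $g(O)\cap W=\emptyset$.

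Let $w'\in O$ be irrational. At level $w'$ the gate $G_h$ has left end $\xi$ and length less than $\epsilon$. By Proposition \ref{prop:narrow} there is a path of level $w'$ from $e_{h-M-6}$ to $e_{h-1}$. At this level
\[
e_{h-M-6}<\lambda-(M+1)b,\qquad G_{h-1}\subset(\lambda+b,\infty).
\]
Steps are shorter than $b$, so by \eqref{eq:chords} this path crosses $\Phi^{-1}\sigma_{n_1}$. Also by \eqref{eq:chords}, the crossings of $[h-1,N]$ of level $w'$ miss $\Phi^{-1}\sigma_{n_2}$. Their starting points tend to $e_{h-1}$, so for large $N$ they extend backwards along the path just found.

Now apply $\Phi$. We obtain trajectories of level $w=g(w')$, each made of two parts. The first part starts on $\sigma_{n_1}$ and converges, as $N\to\infty$, to a compact trajectory in $X$. The second part misses $\sigma_{n_2}$, and the first coordinate of its end tends to $+\infty$.

The corresponding paths start in $G_{n_1}$, reach arbitrarily far to the right, and make their last visit to $G_{n_2}$ during the first part. Up to that visit, each limiting chord is traversed completely or meets $\sigma_{n_1}\cup\sigma_{n_2}$, so it does not correspond to a vertex. By Lemma \ref{lem:crit}, $n_2$ is a link at level $w$. Hence $w\notin W$.
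\end{proof}

\begin{thm}[Escape on almost every level]\label{thm:ae}
For a residual set of ratios $B/A\in(1,\infty)$, the set $\cE_w$ consists of exactly one orbit for Lebesgue almost every $w$.
\end{thm}

\begin{proof}
Fix $a$. Among the pairs $(b,w)$ with $w$ free, the condition that $0$ is a link is open. Indeed, suppose that it holds at one pair. For nearby pairs, every point of some neighbourhood $V$ of $e_0$ is the end of a path from $G_{-1}$ which has a fixed word and stays a fixed distance from the vertices. Choose $N$ with $\overline{E_{0,N}}\subset V$. For nearby pairs the crossing word of $[0,N]$ is unchanged, and the ends of $E_{0,N}$ vary continuously by \eqref{eq:lin}. So the inclusion persists, and Lemma \ref{lem:crit} shows that $0$ remains a link.

Let $f(b)=\PP(0\text{ is a link})$. Given a sequence of values of $b$, almost every $w$ is free for all of them. So $f$ is lower semicontinuous by Fatou's lemma. By Proposition \ref{prop:most}, each open set $\{f>1-2/M\}$ is dense in $(a,\infty)$. Hence $f(b)=1$ for a residual set of $b$, which we may take to have $b/a\notin\Q$. For such $b$ and almost every $w$, every integer is a link. Lemma \ref{lem:links} and Corollary \ref{cor:uniq} finish the proof.
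\end{proof}

\subsection{Ulam's Question for All Parameters}\label{ssec:all}

\begin{thm}[Escape and recurrence]\label{thm:all}
Let $0<A<B$ and $T>0$ be arbitrary.
\begin{enumerate}
\item Escaping orbits exist, and their initial speeds are dense in $[0,\infty)$.
\item Linearly accelerating orbits exist if and only if $B/A\in\Q$. In that case every escaping orbit is linearly accelerating.
\item For all but countably many initial velocities, at most countably many initial positions lead to escape. In particular, the escaping set is null.
\item Almost every orbit returns to its initial speed at infinitely many times $2nT$.
\end{enumerate}
\end{thm}

\begin{proof}
For irrational ratios, (1) follows from Theorem \ref{thm:irr}. For rational ratios, the levels of Theorem \ref{thm:rat}(2) are dense. On each of them there is a two-sided path with $z_{s+c}=z_s+\Lambda$. It visits every gate at an even time, so it takes every velocity of its level. Statement (2) follows from Theorems \ref{thm:rat} and \ref{thm:sub}.

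An escaping orbit with initial velocity $k+w/T$ belongs to $\cE_w$ or $\cE_{-w}$, according to the sign of its limiting unfolded velocity. So (3) follows from Theorem \ref{thm:rat}(1), Corollary \ref{cor:uniq} and Fubini's theorem.

The deduction of (4) is standard, cf.\ \cite{Dol,DZ}. Up to a countable set, $P=R_bR_a$ is a measure-preserving bijection of $\R$. If $Z$ is a wandering set, then $\sum_{n\ge0}|P^nZ\cap[-R,R]|\le2R$ for every $R$, so almost every point of $Z$ escapes. By (3), $P$ is therefore conservative on all but countably many levels. On those levels almost every point of a $b$-tile returns to that tile infinitely often, and the tile determines the velocity.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

The existence of escaping orbits in Ulam's model does not depend on the choice of parameters. The arithmetic of $B/A$ decides only how the escape happens: linearly, in bands on countably many levels, or sublinearly, along single orbits on uncountably many levels.

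Three questions remain open. First, for irrational $B/A$ the set of levels with $\cE_w\neq\emptyset$ is invariant under the dense group $a\Z+b\Z$, so it is either null or of full measure. We expect full measure for every irrational ratio, but Theorem \ref{thm:ae} proves this only for a residual set of ratios. Second, we have no lower bound on the rate of escape in the irrational case. Third, for rational ratios which are not integers we have no closed formula deciding which levels with odd denominator carry a band.

\end{document}
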